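\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pf}{\mathrm{Pf}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dlog}{Derlog}

\title[Free Divisors and Nonisolated Matrix Singularities]
{Free Divisors and Nonisolated Matrix Singularities:\\
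A Short Proof of the Damon--Pike Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the formulas of Damon and Pike for the vanishing topology of nonisolated matrix singularities. The formulas express the singular Milnor number in terms of free divisors on linear subspaces, and hence in terms of lengths of determinantal modules. We recover them for symmetric, general and skew-symmetric matrices and for $2\times 3$ Cohen--Macaulay singularities, on an arbitrary ICIS. The proof includes the freeness and $H$--holonomicity of every divisor used, as well as the length formula. The main observation is that seven of the eight nontrivial divisors are controlled by configurations of three points on the projective line. This replaces the theory of block representations, the orbit classification for general matrices, and the computer verifications.
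\end{abstract}

\maketitle

\section*{Introduction}

In this paper we reprove the main result of Damon and Pike \cite{DP2}. Let $M$ be a space of complex matrices and $\cV\subset M$ the variety of matrices of less than maximal rank. A germ $f_0\colon \C^n,0\to M,0$ transverse to $\cV$ off $0$ defines a matrix singularity $f_0^{-1}(\cV)$, which is usually nonisolated. The preimage of $\cV$ under a generic perturbation of $f_0$ is the ``singular Milnor fiber''. Up to sign, its reduced Euler characteristic is the ``singular Milnor number'' $\mu_\cV$.

For the spaces $\Sym_2$, $\Sym_3$ of symmetric matrices, $M_{2,2}$, $M_{2,3}$ of general matrices, and $\Sk_4$ of skew-symmetric matrices, Damon and Pike proved explicit formulas
\begin{equation}\label{main}
\mu_\cV \;=\; \sum_i a_i\,\mu_{\cW_i}.
\end{equation}
Here the $a_i$ are integers and the $\cW_i$ are ``$H$--holonomic'' free divisors on linear subspaces of $M$, so that the right side is computed from lengths of determinantal modules. They also showed that $\C^n$ may be replaced by an isolated complete intersection singularity (ICIS). As a consequence they obtained the Milnor number of a $2\times3$ Cohen--Macaulay surface singularity, and $b_3-b_2$ for a $3$--fold.

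Most of the work behind their proof concerns the divisors. Freeness comes from the towers of block representations in \cite{DP1}, with an infinite dimensional Lie algebra in the skew-symmetric case, and from the quiver discriminants of \cite{BM}. The $H$--holonomic property comes from an orbit classification in Pike's thesis \cite[\S6.3]{P} and, for the remaining divisors, from Macaulay2. The lengths come from theorems of Damon--Mond \cite{DM} and Damon \cite{D}. The formulas are then built by an induction on ``free completions'', and a metatheorem transfers the induction to an ICIS.

We assume none of these results. Apart from products with coordinates, eight divisors occur. Four of them describe binary forms whose degrees add up to three. Since $\SL_2$ acts triply transitively on $\PP^1$, a single argument treats all four. Three more reduce to these outside a small closed set, on which only three points again remain. The eighth is handled by Gaussian elimination. Each formula is then read off from an identity between indicator functions on $M$. Such an identity does not involve the source of $f_0$, so an ICIS requires no further argument.

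Several ingredients are not new. Additivity of the Euler characteristic already underlies the induction in \cite{DP2}. Our proof of the length formula combines the Cohen--Macaulay argument of \cite{DM,D} with an Euler characteristic version of Siersma's count of critical points \cite{Si}. The dimension condition $(*)$ below is a form of the criteria in \cite{Sa} and \cite[Proposition 4.5]{DP2}. Related criteria appear in \cite{dV}, together with an example showing that a linear free divisor need not satisfy it. Granger, Mond, Nieto-Reyes and Schulze \cite{GMNS} proved local quasihomogeneity for linear free divisors in dimension at most four and for those defined by the leading minors of a symmetric matrix. We follow their use of normal forms in the latter case. The divisors themselves, and the Pfaffian vector field in \S\ref{S:div}, are taken from \cite{DP1,BM,GMNS}.

Vanishing Euler characteristics can also be expressed through polar varieties \cite{GGR} or complexes on Nash modifications \cite{Z}; see also the survey \cite{FZ}. Those expressions involve different invariants from \eqref{main}. We do not revisit the further applications in \cite{DP2}, such as generic reduction and $\mu=\tau$ for generic corank one germs. Goryunov \cite{Go} has treated the latter for matrices of all sizes. Statement numbers in \cite{DP2} refer to the arXiv version.

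\section{Outline of the method}\label{S:outline}

\subsection{The Main Theorem}
Throughout, $X$ is an ICIS of dimension $r=n-p$ defined by $\varphi\colon\C^n,0\to\C^p,0$, and $f_0\colon \C^n,0\to M,0$ is holomorphic. We allow $p=0$, in which case $X=\C^n$ and $\mu(\varphi)=0$. Transversality to a variety means transversality to its canonical Whitney strata. We write $\chi$ for the Euler characteristic with compact supports. It is additive on bounded semianalytic sets and is the usual Euler characteristic on compact ones.

Fix a small closed ball $B$ about $0\in\C^n$, and then a small generic $w=(w',w'')\in\C^p\times M$. Let $f_w$ be the restriction of $f_0-w''$ to $\varphi^{-1}(w')\cap B$. For an equidimensional subvariety $\cW\subset M$ through $0$, put
\[
\tilde\chi_\cW=\chi\bigl(f_w^{-1}(\cW)\bigr)-1,\qquad
\mu_\cW=(-1)^{r-\codim\cW}\,\tilde\chi_\cW .
\]
Thus $\mu_M=\mu(\varphi)$. If $\cW=V(g_1,\dots,g_k)$, we write $\mu_{g_1,\dots,g_k}$.

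Suppose $f_0|X$ is transverse to $\cW$ off $0$. By Sard's theorem, $(\varphi,f_0)-w$ is transverse to $\{0\}\times\cW$. Hence $f_w^{-1}(\cW)$ is the singular Milnor fiber, which by Thom's isotopy lemma does not depend on the transverse perturbation. So $\tilde\chi_\cW$ is the singular vanishing Euler characteristic of \cite{DP2}. For a complete intersection $\cW$, the number $\mu_\cW$ is their singular Milnor number $\mu_{\varphi,\cW}(f_0)$, and it agrees with their convention for empty fibers.

\begin{Thm}[Damon--Pike]\label{T:main}
Let $M$ be $\Sym_2$, $\Sym_3$, $M_{2,2}$, $M_{2,3}$ or $\Sk_4$. There are integers $a_i$ and $H$--holonomic free divisors $\cW_i$ on linear subspaces $L_i\subset M$, depending only on $M$, such that \eqref{main} holds for every ICIS $X$ and every $f_0$ with $f_0|X$ transverse off $0$ to $\cV$ and to the associated varieties $\cW_i$ and $L_i$.

The formulas are given by Theorems \ref{T:sym}, \ref{T:gen}, \ref{T:cm} and \ref{T:sk}. Their terms are computed from lengths of determinantal modules by Theorem \ref{T:length}.
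\end{Thm}

\begin{Remark}
As observed in \cite[Remark 1.4]{DP2}, transversality to the associated varieties can always be arranged. The strata of $\cV$ and the complement of $\cV$ are the orbits of the group of changes of basis. If $f_0|X$ is transverse to $\cV$ off $0$, then $(\gamma,x)\mapsto\gamma\cdot f_0(x)$ is a submersion for $\gamma$ in this group and $x\in X\setminus\{0\}$. By Sard's theorem, $\gamma\cdot f_0$ satisfies the hypothesis for generic $\gamma$, and it has the same $\mu_\cV$.
\end{Remark}

\subsection{From Indicator Functions to Formulas}
Let $\bz=(z_1,\dots,z_k)$ be a list of distinct coordinates on $M$, and let $h$ be a nonconstant homogeneous polynomial in the other coordinates. We denote by $[\bz\mid h]$ the indicator function of the set $\{\bz=0,\ h\neq0\}$, and write $[h]$ if $k=0$. We also put
\[
\nu(\bz\mid h)=\mu_{\bz,h}+\mu_{\bz},
\]
which for $k=0$ means $\mu_h+\mu(\varphi)$. The definitions give
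\begin{equation}\label{E:nu}
\nu(\bz\mid h)=(-1)^{r-k}\,\chi\bigl(f_w^{-1}\{\bz=0,\ h\neq0\}\bigr).
\end{equation}

\begin{Lemma}\label{L:rule}
A linear identity among the functions $[\bz\mid h]$ remains true if each $[h]$ is replaced by $\mu_h$, and each $[\bz\mid h]$ with $k>0$ by $(-1)^k\nu(\bz\mid h)$.
\end{Lemma}

\begin{proof}
Pull the identity back by $f_w$, and use the additivity of $\chi$ and \eqref{E:nu}. Evaluation at a generic point of $M$ shows that the coefficients of the terms with $k=0$ have the same sum on both sides. Hence $\mu(\varphi)$ cancels.
\end{proof}

The lemma holds for the fixed $B$ and $w$ without any transversality. We therefore need no hypothesis on varieties which appear only in the course of a calculation.

\subsection{A First Example}
Consider a nonsingular matrix $\bigl(\begin{smallmatrix}a&b\\ b&c\end{smallmatrix}\bigr)$. Either $a\ne0$, or $a=0$ and $b\neq0$. Thus
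\begin{equation}\label{E:ex}
[ac-b^2]=[a(ac-b^2)]+[a\mid b].
\end{equation}
Lemma \ref{L:rule} gives $\mu_{ac-b^2}=\mu_{a(ac-b^2)}-(\mu_{a,b}+\mu_a)$, which is the formula for $\Sym_2$.

In \S\ref{S:length} we show that $\nu(\bz\mid h)$ is a length when $V(h)$ is free and satisfies a dimension condition. In \S\ref{S:div} we verify these two properties for all of the divisors. The remaining sections give the identities.

\section{Singular Milnor Numbers as Lengths}\label{S:length}

Let $h$ be a reduced nonconstant homogeneous polynomial on $\C^N$, and let $\cD=V(h)$. For $y\in\C^N$, let $T(y)$ be the space of values at $y$ of the germs of vector fields which annihilate $h$. For $y\notin\cD$ we have $dh_y\ne0$ and $T(y)=\ker dh_y$. The divisor $\cD$ is \emph{$H$--holonomic} if, for each $y\in\cD$, the space $T(y)$ is the tangent space of the canonical Whitney stratum through $y$. We shall deduce this from the condition
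\begin{equation}\tag{$*$}
\dim\Sigma_j\le j\ \text{ for all } j,\qquad\text{where }\ \Sigma_j=\{y\in\cD:\dim T(y)=j\}.
\end{equation}

In this section we assume that $(*)$ holds and that $\cD$ is \emph{free}, that is, the module $\dlog(\cD)$ of vector fields tangent to $\cD$ is free. Splitting off the Euler field shows that the module of fields annihilating $h$ has a homogeneous basis $\zeta_1,\dots,\zeta_{N-1}$. The vectors $\zeta_i(y)$ span $T(y)$ for every $y$.

\begin{Lemma}\label{L:strata}
Each nonempty $\Sigma_j$ is a manifold with tangent spaces $T(y)$.
\end{Lemma}

\begin{proof}
The local flows of the $\zeta_i$ preserve $h$. Hence they preserve the locally closed set $\Sigma_j$ and its singular locus. At a smooth point $y$ of either set, the tangent space therefore contains the $j$--dimensional space $T(y)$. By $(*)$ the singular locus has dimension less than $j$, so it is empty, and $T_y\Sigma_j=T(y)$.
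\end{proof}

Let $\psi\colon\C^n,0\to\C^q,0$ define an ICIS $Z$ of dimension $m=n-q\ge1$, and let $g\colon\C^n,0\to\C^N$ be a holomorphic germ with $g(0)\in\cD$. We associate to them the determinantal module
\[
\cN(\psi,g)=\cO_{Z,0}^{\,q+N}\Big/\cO_{Z,0}\Bigl\{\frac{\partial(\psi,g)}{\partial x_1},\dots,\frac{\partial(\psi,g)}{\partial x_n},\ (0,\zeta_1\circ g),\dots,(0,\zeta_{N-1}\circ g)\Bigr\}.
\]
For $w=(w',w'')\in\C^q\times\C^N$, put $Z_w=\psi^{-1}(w')\cap B$, $g_w=(g-w'')|Z_w$ and $u_w=h\circ g_w$.

\begin{Proposition}\label{P:count}
Suppose $g|Z$ is transverse to every $\Sigma_j$ off $0$. Then, for small $B$ and small generic $w$,
\begin{equation}\label{E:count}
(-1)^m\chi\{u_w\ne0\}=\dim_\C\cN(\psi,g).
\end{equation}
\end{Proposition}

\begin{proof}
By local conic structure and the curve selection lemma, every small ball $B$ has the following properties. The sets $Z_0$ and $\{u_0=0\}$ are contractible. The function $u_0$ has no critical point where $u_0\ne0$. The sphere $\partial B$ is transverse to $Z$ and to the manifolds $(Z\setminus\{0\})\cap g^{-1}(\Sigma_j)$.

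Let $\sigma(w)$ be the sum of the Milnor numbers of the critical points of $u_w$ in $\{u_w\ne0\}$. We show that both sides of \eqref{E:count} equal $\sigma(w)$.

\emph{The length.} On the space of pairs $(x,w'')$, let $\cN$ be the cokernel sheaf of the $(q+N)\times(n+N-1)$ matrix
\[
\begin{pmatrix} d\psi(x)&0&\cdots&0\\ dg(x)&\zeta_1(g(x)-w'')&\cdots&\zeta_{N-1}(g(x)-w'')\end{pmatrix}.
\]
The fibers of $\pi(x,w'')=(\psi(x),w'')$ are the $Z_w$, and the stalk of $\cN|Z_0$ at $0$ is $\cN(\psi,g)$. At a point $x\in Z_w$ where $d\psi$ is onto, $\cN|Z_w$ is the quotient of $\cO_{Z_w}^N$ by the image of $dg_w$ and the $\zeta_i\circ g_w$. If $u_w(x)\neq0$, then $dh$ identifies this quotient with the Milnor algebra of $u_w$ at $x$. If $u_w(x)=0$, then by Lemma \ref{L:strata} it vanishes exactly when $g_w$ is transverse to the $\Sigma_j$ at $x$.

It follows that the support of $\cN$ meets $Z_0$ at most in $0$. So $\pi$ is finite on the support, which therefore has codimension at least $m$. We now use the theorem of Buchsbaum and Rim \cite{BR}: over a regular local ring, a nonzero cokernel of an $s\times(s+m-1)$ matrix whose support has codimension at least $m$ is Cohen--Macaulay of codimension $m$. Thus $\cN$ is zero or Cohen--Macaulay of dimension $q+N$, and $\pi_*\cN$ is free near $0$. Its rank is $\dim_\C\cN(\psi,g)$ when computed at $w=0$. By Sard's theorem and the preceding paragraph, it is $\sigma(w)$ when computed at a generic $w$. We also see that the critical points counted by $\sigma(w)$ are finite in number and tend to $0$ with $w$.

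\emph{The Euler characteristic.} For $x\in\partial Z_w$, consider the condition
\[
dg_w(T_x\partial Z_w)+T(g_w(x))=\C^N.
\]
By the choice of $B$, it holds when $w=0$ and $u_0(x)=0$. It is open in $(x,w)$, because the $\zeta_i$ span $T$. By compactness there is $\delta>0$ such that it holds whenever $|u_w(x)|\le\delta$, for all small $w$. Applying $dh$, we find that $u_w|\partial Z_w$ is a submersion where $0<|u_w|\le\delta$.

We now apply Ehresmann's theorem twice. First, the compact manifolds with corners $\{|u_w|\ge\delta\}$ form a trivial family for small $w$. Hence $c=\chi\{|u_w|>\delta\}$ does not depend on $w$. Second, let $w$ be either $0$ or small and generic. Then $u_w$ maps $\{0<|u_w|\le\delta\}$ properly to a punctured disk, and is a fiber bundle away from finitely many critical values. A critical point with Milnor number $\mu$ changes the Euler characteristic of its fiber by $(-1)^m\mu$ \cite{Mi}. The punctured disk has Euler characteristic $0$, so
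\[
\chi\{u_w\ne0\}=c+(-1)^m\sigma(w).
\]
For $w=0$ the left side is $1-1=0$, and $\sigma(0)=0$. Therefore $c=0$.
\end{proof}

\begin{Corollary}\label{C:hol}
The divisor $\cD$ is $H$--holonomic.
\end{Corollary}

\begin{proof}
Let $S$ be the canonical Whitney stratum through $y\in\cD$. The flows of the $\zeta_i$ preserve $S$, so $T(y)\subset T_yS$. Suppose that $j=\dim T(y)<\dim S$. Then $N-j-1\geq1$. Let $g\colon\C^{N-j-1}\to\C^N$ be a generic affine map with $g(0)=y$. Off $0$, it is transverse to all of the $\Sigma_i$ and to all Whitney strata, by Sard's theorem. At $0$, it is transverse to $S$, since $N-j-1+\dim S\ge N$.

Apply Proposition \ref{P:count} with $q=0$. By Thom's isotopy lemma, $\{u_w=0\}$ is homeomorphic to the contractible set $\{u_0=0\}$, so the left side of \eqref{E:count} is $0$. But $T(y)$ and the image of $dg(0)$ span a space of dimension at most $N-1$, so the right side is positive. This is a contradiction.
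\end{proof}

We return to the notation of \S\ref{S:outline}, still assuming that $V(h)$ is free and satisfies $(*)$.

\begin{Thm}\label{T:length}
Regard the $N$ variables of $h$ as coordinates on $M$, and let $\bz$ be a list of $k$ further coordinates. Suppose $f_0|X$ is transverse off $0$ to $V(\bz)$ and $V(\bz,h)$. Put $\psi=(\varphi,\bz\circ f_0)$, and let $g$ consist of the components of $f_0$ corresponding to the variables of $h$. If $k<r$, then
\[
\nu(\bz\mid h)=\dim_\C\cN(\psi,g).
\]
If $k=r$, then $\nu(\bz\mid h)=\dim_\C\cO_{\C^n,0}/(\psi)$. If $k>r$, then $\nu(\bz\mid h)=0$.
\end{Thm}

For $p=k=0$, this says that $\mu_h$ is the $\cK_{H,e}$--codimension of $f_0$, with $H=h$.

\begin{proof}
If $k<r$, then $\psi$ defines an ICIS of dimension $r-k$. By Corollary \ref{C:hol}, transversality to $\cD$ is the same as transversality to the $\Sigma_j$. So the claim follows from \eqref{E:nu} and \eqref{E:count}. If $k\ge r$, the set in \eqref{E:nu} is a generic fiber of $\psi$. For $k=r$ it has $\dim_\C\cO_{\C^n,0}/(\psi)$ points, and for $k>r$ it is empty.
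\end{proof}

\section{Free Divisors from Three Points on a Line}\label{S:div}

On $\Sym_2$, $M_{2,2}$, $\Sym_3$, $M_{2,3}$ and $\Sk_4$ we use the coordinates of \cite{DP2}:
\[
\begin{pmatrix}a&b\\ b&c\end{pmatrix},\quad
\begin{pmatrix}a&b\\ c&d\end{pmatrix},\quad
A=\begin{pmatrix}a&b&c\\ b&d&e\\ c&e&f\end{pmatrix},\quad
\begin{pmatrix}a&b&c\\ d&e&f\end{pmatrix},\quad
\begin{pmatrix}0&a&b&c\\ -a&0&d&e\\ -b&-d&0&f\\ -c&-e&-f&0\end{pmatrix}.
\]
Setting $a=0$, respectively $f=0$, in $\det A$ gives
\[
Q_a=-b^2f+2bce-c^2d,\qquad Q_f=-ae^2+2bce-c^2d .
\]
On $M_{2,3}$ the minors are $\Delta_1=bf-ce$, $\Delta_2=af-cd$ and $\Delta_3=ae-bd$. On $\Sk_4$ we put $\Delta=be-cd$, so that the Pfaffian is $\Pf=af-\Delta$. The eight divisors have the reduced equations
\begin{align*}
h_1&=a(ac-b^2), & h_2&=ab(ad-bc), & h_3&=(ad-b^2)Q_f, & h_4&=\Delta_1\Delta_2\Delta_3,\\
h_5&=bd\,Q_a, & h_6&=ab\,\Delta_1\Delta_3, & h_7&=abd\,\Delta\,\Pf, & h_8&=a(ad-b^2)\det A .
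\end{align*}

\begin{Thm}\label{T:div}
Let $h$ be one of $h_1,\dots,h_8$, a product of distinct coordinates, or $zh_2$ with $z$ a new variable. In the space of the variables which occur in $h$, the divisor $V(h)$ is free and satisfies $(*)$. Hence it is $H$--holonomic, and Theorem \ref{T:length} applies to it.
\end{Thm}

The proof occupies the rest of this section.

\subsection{The Criteria}
Saito's criterion \cite[Theorem 1.8]{Sa} says that $N$ vector fields tangent to $V(h)\subset\C^N$ form a basis of $\dlog(V(h))$ if their determinant is a unit times $h$. The determinant always vanishes on $V(h)$. So for freeness it suffices to find $N$ homogeneous tangent fields which are independent at one point, and whose coefficient degrees add up to $\deg h$. Except for $h_7$, these fields will be linear.

We check $(*)$ piece by piece, saying that it holds \emph{on $U$} if $\dim(\Sigma_j\cap U)\le j$ for all $j$. Suppose an algebraic group $G$ acts linearly and multiplies $h$ by a character. We call a point \emph{good} if it is fixed by a one-parameter subgroup $\C^*\to G$ under which $h$ has positive weight.

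\begin{Lemma}\label{L:crit}
Condition $(*)$ holds on $U$ in each of the following cases:
\begin{enumerate}
\item $U$ is a finite union of $G$--orbits of good points;
\item $U$ is open and $h=h'\circ\rho$ on $U$, where $\rho$ is a submersion and $h'$ satisfies $(*)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a good point $y$, the one-parameter subgroup gives a vector field $\epsilon$ with $\epsilon(y)=0$ and $\epsilon(h)=h$. A field $\theta$ from the Lie algebra of $G$ satisfies $\theta(h)=\alpha h$ with $\alpha\in\C$. Then $\theta-\alpha\epsilon$ annihilates $h$ and has value $\theta(y)$ at $y$. So $T(y)$ contains the tangent space of the orbit, which gives (1). For (2), take local coordinates in which $\rho$ is a projection. Then $\dim T(y)$ and the dimensions of the rank loci both increase by the dimension of the fiber.
\end{proof}

\subsection{The Divisors $h_1,\dots,h_4$}
We use binary forms in the variables $\xi,\eta$, and write $\ell\wedge\ell'$ for the determinant of two linear forms. Let $P\subset\SL_2$ be the stabilizer of the line $\C\eta$.

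\begin{Lemma}\label{L:three}
For $i\le4$, let $N=\deg h_i$, which is also the number of variables of $h_i$. There is a group $G_i$ of dimension $N$ which acts linearly on $\C^N$, multiplies each factor of $h_i$ by a character, and has the following properties.
\begin{enumerate}
\item There are finitely many orbits, and the isotropy groups off $V(h_i)$ are finite.
\item Each point of $V(h_i)$ is fixed by a one-parameter subgroup under which all factors of $h_i$ have weight $\ge0$ and at least one has weight $>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $h_4$, view the columns as linear forms $\ell_1=a\xi+d\eta$, $\ell_2=b\xi+e\eta$ and $\ell_3=c\xi+f\eta$. The factors of $h_4$ are the $\ell_i\wedge\ell_j$. For $h_3$, view a point as the pair of forms $a\xi^2+2b\xi\eta+d\eta^2=\ell_1\ell_2$ and $\ell_3=c\xi+e\eta$. Up to constants, the factors of $h_3$ are the discriminant $(\ell_1\wedge\ell_2)^2$ and the resultant $(\ell_1\wedge\ell_3)(\ell_2\wedge\ell_3)$. Let $G_4=\SL_2\times(\C^*)^3$ and $G_3=\SL_2\times(\C^*)^2$ act by substitution and by rescaling each form.

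The nonzero forms have at most three roots in $\PP^1$ altogether. An orbit is therefore determined by which forms vanish and which roots coincide. Off the divisor there are three distinct roots, so the isotropy is finite. This gives (1).

For (2), if one of the forms is zero, we use the subgroup which rescales it. Otherwise two roots coincide. Then there is a basis $\xi',\eta'$ such that two of the $\ell_i$ are multiples of $\xi'$ and the third is a multiple of $\xi'$ or $\eta'$. Substitute $(t^{-1}\xi',t\eta')$ for $(\xi',\eta')$, and rescale the forms so that the point is fixed. This amounts to rescaling the multiples of $\xi'$ by $t$, and a multiple of $\eta'$ by $t^{-1}$. As $\SL_2$ preserves the $\ell_i\wedge\ell_j$, each of them has weight $2$ or $0$, and at least one has weight $2$.

Finally, setting $\ell_3=\eta$ turns $h_3$ and $h_4$ into $h_1$ and $h_2$, up to sign and the names of the variables. Let $G_1\cong P\times\C^*$ and $G_2\cong P\times(\C^*)^2$ be the stabilizers of $\ell_3=\eta$. The dimension of the group, the number of variables and the degree all drop by $2$, and properties (1) and (2) are inherited.
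\end{proof}

Saito's criterion and Lemma \ref{L:crit}(1) now prove Theorem \ref{T:div} for $h_1,\dots,h_4$. They also prove it for $zh_2$, using $G_2\times\C^*$, and for products of coordinates, using the diagonal torus. In these two cases, a point where a coordinate factor vanishes is good because we can rescale that coordinate.

\subsection{The Divisors $h_5$, $h_6$ and $h_7$}
In each case we first give the fields for Saito's criterion. We then cover the space by sets to which Lemma \ref{L:crit} applies.

\emph{The divisor $h_5$.} Put $\ell=b\xi+c\eta$ and $F=d\xi^2+2e\xi\eta+f\eta^2$. Then $-Q_a=F(c,-b)$ is their resultant. The group $P\times(\C^*)^2$ and the shear $F\mapsto F+t\eta\ell$ give five linear tangent fields. At $(\ell,F)=(\xi,\xi^2+\eta^2)$ they take the independent values
\[
(\eta,2\xi\eta),\quad(\xi,2\xi^2-2\eta^2),\quad(\xi,0),\quad(0,\xi^2+\eta^2),\quad(0,\xi\eta).
\]
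Where $b\ne0$, the map $(b,d,Q_a)$ is a submersion, so $h_5$ is pulled back from a product of coordinates. Where $c\neq0$, the map $(b,d,c^2,2ce-bf)$ is a submersion, and
\[
-h_5=bd\,\bigl(d\cdot c^2-b\cdot(2ce-bf)\bigr)
\]
is pulled back from $h_2$. Where $\ell=0$, there are finitely many orbits of $P\times(\C^*)^2$, since only the roots of $F$ and $\eta$ remain. These points are good, by rescaling $\ell$.

\emph{The divisor $h_6$.} In terms of the columns, $h_6=h_2(\ell_1,\ell_2)\cdot(\ell_2\wedge\ell_3)$. The group $P\times(\C^*)^3$ and the shear $\ell_3\mapsto\ell_3+t\ell_2$ give six linear tangent fields. They are independent where $h_6\ne0$: four of them move $(\ell_1,\ell_2)$ in independent directions, and the other two move only $\ell_3$, in the directions $\ell_3$ and $\ell_2$.

Where $\ell_2\neq0$, the map $(\ell_1,\ell_2,\ell_2\wedge\ell_3)$ is a submersion, so $h_6$ is pulled back from $zh_2$. Where $\ell_2=0$, there are finitely many orbits of $P\times(\C^*)^3$, since only the roots of $\ell_1$, $\ell_3$ and $\eta$ remain. These points are good, by rescaling $\ell_2$.

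\emph{The divisor $h_7$.} The factor $bd\,\Delta$ is $h_2$ for the forms $b\xi+c\eta$ and $d\xi+e\eta$. Let $G_2$ act on these forms, on $a$ by the character of $\Delta$, and trivially on $f$. Let $\C^*$ act by $(a,f)\mapsto(ta,t^{-1}f)$. This gives five linear tangent fields. The quadratic field $\Pf\cdot\partial/\partial f$ is also tangent, since it sends $h_7$ to $ah_7$. The degrees add up to $7$. Where $h_7\neq0$, the first four fields move $(b,c,d,e)$ in independent directions, and the last two span the $(a,f)$--plane.

Where $(a,\Delta)\ne(0,0)$, the map $(b,c,d,e,a\,\Pf)$ is a submersion, because the derivatives of $a\,\Pf$ in $f$ and $a$ are $a^2$ and $2af-\Delta$. There $h_7$ is pulled back from $zh_2$. The set $\{a=\Delta=0\}$ is a finite union of orbits of $G_2\times\C^*$, by Lemma \ref{L:three}(1). Its points are good by Lemma \ref{L:three}(2), since under $G_2$ both $a$ and $\Pf$ have the same weight as $\Delta$.

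\subsection{The Divisor $h_8$}
Here we follow \cite{GMNS}. The factors of $h_8$ are the leading principal minors of $A$. The invertible lower triangular matrices $C$ act by $A\mapsto CAC^T$. This group has dimension $6$ and finite isotropy at the identity matrix, so Saito's criterion applies.

If the first row of $A$ is nonzero, use its first nonzero entry $a_{1j}$ to clear the rest of row $1$ and then the rest of column $j$, together with their transposes. Repeat on the remaining indices, and rescale. This shows that every orbit contains a matrix of zeros and ones with at most one $1$ in each row. So there are finitely many orbits.

For such a matrix, put $\omega_i=1$ if row $i$ is zero, $\omega_i=0$ if $a_{ii}=1$, and $(\omega_i,\omega_j)=(1,-1)$ if $a_{ij}=1$ with $i<j$. The subgroup $\operatorname{diag}(t^{\omega_i})$ fixes the matrix. It gives the $k$--th leading minor the weight $2(\omega_1+\dots+\omega_k)\ge0$, which is positive for the first $k$ with $a_{kk}=0$. Hence every point of $V(h_8)$ is good. This completes the proof of Theorem \ref{T:div}. \qed

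\section{Symmetric Matrix Singularities}\label{S:sym}

The following formulas are those of \cite[Theorems 6.1 and 6.6, Proposition 6.4]{DP2}.

\begin{Thm}\label{T:sym}
On $\Sym_2$ and $\Sym_3$ we have
\begin{align}
\mu_{ac-b^2}&=\mu_{h_1}-\nu(a\mid b),\label{E:s2}\\
\mu_{Q_a}&=\mu_{h_5}-\nu(b\mid cd)-\nu(d\mid bc(bf-2ce))+\nu(c,d\mid bf),\label{E:qa}\\
\mu_{\det A}&=\mu_{h_8}-\mu_{h_3}+\mu_{Q_f}-\nu(a\mid Q_a)-\nu(a,b\mid cd).\label{E:s3}
\end{align}
\end{Thm}

\begin{proof}
Apply Lemma \ref{L:rule} to \eqref{E:ex} and to the identities
\begin{align*}
[Q_a]&=[h_5]+[b\mid cd]+[d\mid bc(bf-2ce)]+[c,d\mid bf],\\
[\det A]&=[h_8]+\bigl([Q_f]-[h_3]\bigr)+\bigl([a\mid Q_a]-[a,b\mid cd]\bigr).
\end{align*}
The first divides $\{Q_a\ne0\}$ into the parts $bd\ne0$; $b=0$; $d=0\ne c$; and $c=d=0$. The second divides $\{\det A\neq0\}$ into the parts $a(ad-b^2)\ne0$; $ad-b^2=0$; and $a=0\ne b$. It uses $\det A=f(ad-b^2)+Q_f$.
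\end{proof}

\begin{Remark}\label{R:subst}
Every identity remains valid after a linear change of coordinates. It also remains valid after multiplication by the indicator function of a subspace $\{\bz=0\}$, where $\bz$ consists of coordinates not occurring in it. So the identity for $[Q_a]$ expands $\mu_{Q_f}$, by exchanging $a\leftrightarrow f$ and $b\leftrightarrow e$, and it also expands $\nu(a\mid Q_a)$. The polynomial $bc(bf-2ce)$ is $h_2$ in suitable coordinates. After these substitutions only the divisors of Theorem \ref{T:div} remain, which proves Theorem \ref{T:main} for symmetric matrices.
\end{Remark}

\section{General Matrix Singularities}\label{S:gen}

Next we obtain the formulas of \cite[Theorems 7.1 and 7.4, Corollary 7.3]{DP2}.

\begin{Thm}\label{T:gen}
On $M_{2,2}$ and $M_{2,3}$ we have
\begin{align}
\mu_{ad-bc}&=\mu_{h_2}-\nu(a\mid bc)-\nu(b\mid ad),\label{E:g2}\\
\mu_{ad(ad-bc)}&=\mu_{h_2}-\nu(b\mid ad)+\nu(d\mid abc),\label{E:g2b}\\
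\mu_{\Delta_1\Delta_3}&=\mu_{h_6}-\nu(b\mid ace)-\nu(a\mid bde\Delta_1)+\nu(a,e\mid bdf).\label{E:g23}
\end{align}
\end{Thm}

Since $bde\Delta_1=d\cdot be(bf-ce)$ has the form $zh_2$, Theorem \ref{T:div} covers every divisor on the right. In particular, \eqref{E:g2} gives Theorem \ref{T:main} for $M_{2,2}$.

\begin{proof}
We separate cases according to which coordinates vanish:
\begin{align*}
[ad-bc]&=[h_2]+[a\mid bc]+[b\mid ad],\\
[ad(ad-bc)]+[d\mid abc]&=[a(ad-bc)]=[h_2]+[b\mid ad],\\
[\Delta_1\Delta_3]&=[h_6]+[b\mid ace]+[a\mid bde\Delta_1]+[a,e\mid bdf].
\end{align*}
In the last line the parts are $ab\neq0$; $b=0$; $a=0\ne e$; and $a=e=0$. Now apply Lemma \ref{L:rule}.
\end{proof}

\section{Vanishing Topology for $2\times3$ Cohen--Macaulay Singularities}\label{S:cm}

Here $\cV=V(\Delta_1,\Delta_2,\Delta_3)$ has codimension $2$ in $M_{2,3}$, so $\tilde\chi_\cV=(-1)^r\mu_\cV$. The next result combines \cite[Theorems 8.1, 8.3 and 8.4]{DP2}.

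\begin{Thm}\label{T:cm}
On $M_{2,3}$ we have
\begin{equation}\label{E:cm}
\mu_\cV=\sum_{i<j}\mu_{\Delta_i\Delta_j}-\sum_i\mu_{\Delta_i}-\mu_{h_4}.
\end{equation}
Suppose $f_0|X$ is transverse to $\cV$ off $0$, and let $\cV_0=X\cap f_0^{-1}(\cV)$. For $r=4$, this number is the Milnor number of the surface $\cV_0$. For $r=5$, it is $b_3-b_2$ for the Milnor fiber of the $3$--fold $\cV_0$.
\end{Thm}

After permuting columns, \eqref{E:g23} and \eqref{E:g2} expand the two sums. This gives Theorem \ref{T:main} for $M_{2,3}$.

\begin{proof}
By inclusion and exclusion,
\[
1_\cV=\sum_i1_{V(\Delta_i)}-\sum_{i<j}1_{V(\Delta_i\Delta_j)}+1_{V(h_4)}.
\]
The coefficients on the right add up to $1$. So the same relation holds for the numbers $\tilde\chi$, and this is \eqref{E:cm}.

For $r=4,5$, the map $f_w$ misses $0$, which is the only singular point of $\cV$. Thus $f_w^{-1}(\cV)$ is the Milnor fiber of a smoothing of $\cV_0$. The singularity $\cV_0$ is isolated and Cohen--Macaulay of dimension $r-2\ge2$, hence normal. The Milnor fiber of a smoothing of a normal isolated singularity is connected and has $b_1=0$ \cite{GS}. Being Stein, it has no homology above degree $r-2$. So $\tilde\chi_\cV$ equals $b_2$ for $r=4$, and $b_2-b_3$ for $r=5$.
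\end{proof}

\begin{Remark}
The same method gives a shorter formula, which avoids $h_4$. A matrix of rank $2$ with $\Delta_1=\Delta_3=0$ has zero middle column. Hence
$1-1_\cV=[\Delta_1]+[\Delta_3]-[\Delta_1\Delta_3]+[b,e\mid\Delta_2]$, and \eqref{E:nu} gives
\[
\mu_\cV=\mu_{\Delta_1\Delta_3}-\mu_{\Delta_1}-\mu_{\Delta_3}-\nu(b,e\mid\Delta_2).
\]
\end{Remark}

\section{Skew-Symmetric Matrix Singularities}\label{S:sk}

The last formula is that of \cite[Theorem 9.1]{DP2}.

\begin{Thm}\label{T:sk}
On $\Sk_4$ we have $\mu_{\Pf}=\mu_{h_7}-\mu_{a,f,\Delta}+\lambda_1+\lambda_2+\lambda_3$, where
\begin{align*}
\lambda_1&=-\bigl(\mu_{b,\,cd(af+cd)}+\mu_{d,\,be(af-be)}+2\mu_{a,\Delta}+\mu_{f,\Delta}\bigr),\\
\lambda_2&=-\bigl(\mu_\Delta+\mu_{a,b,cd}+\mu_{a,d,be}\bigr),\\
\lambda_3&=\mu_{a,b,d}+\mu_{b,d}-\mu_{abd}.
\end{align*}
\end{Thm}

\begin{proof}
Divide $\{\Pf\neq0\}$ into the parts $abd\Delta\ne0$; $a=0$; $\Delta=0$; $b=0\ne a\Delta$; and $d=0\ne a\Delta$. This gives
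\begin{align*}
[\Pf]={}&[h_7]+[a\mid\Delta]+\bigl([af]-[af\Delta]\bigr)\\
&+\bigl([b\mid cd(af+cd)]-[a,b\mid cd]\bigr)+\bigl([d\mid be(af-be)]-[a,d\mid be]\bigr).
\end{align*}
Substitute $[af\Delta]=[\Delta]-[a\mid\Delta]-[f\mid\Delta]+[a,f\mid\Delta]$ and apply Lemma \ref{L:rule}:
\begin{equation}\label{E:sk}
\begin{split}
\mu_{\Pf}={}&\mu_{h_7}+\mu_{af}-\mu_\Delta-2\nu(a\mid\Delta)-\nu(f\mid\Delta)-\nu(a,f\mid\Delta)\\
&-\nu(b\mid cd(af+cd))-\nu(a,b\mid cd)-\nu(d\mid be(af-be))-\nu(a,d\mid be).
\end{split}
\end{equation}
Now write each $\nu(\bz\mid h)$ as $\mu_{\bz,h}+\mu_\bz$. The terms $\mu_{\bz,h}$ are those in the statement. By inclusion and exclusion,
\[
\mu_{af}=\mu_a+\mu_f+\mu_{a,f},\qquad
\mu_{abd}=\mu_a+\mu_b+\mu_d+\mu_{a,b}+\mu_{a,d}+\mu_{b,d}+\mu_{a,b,d}.
\]
Hence $\mu_{af}$ and the terms $\mu_\bz$ together contribute $-(\mu_a+\mu_b+\mu_d+\mu_{a,b}+\mu_{a,d})=\lambda_3$.
\end{proof}

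As in Remark \ref{R:subst}, formula \eqref{E:g2} expands the terms of \eqref{E:sk} involving $\Delta$, and \eqref{E:g2b} expands those involving $cd(af+cd)$ and $be(af-be)$. Only the divisors of Theorem \ref{T:div} then remain. This completes the proof of Theorem \ref{T:main}.

\end{document}
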